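# The Gaussian Interference Channel with Rate-Limited Feedback: Capacity Region to within Two Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of the two-user Gaussian interference channel with rate-limited feedback to within 2 bits per user, for all channel gains and all feedback rates. Earlier constant-gap results for this model were confined to the sum-rate or symmetric rate of symmetric channels, and the general case was left open by Vahid, Suh and Avestimehr. In our scheme, a receiver decodes the sum of its own transmitter's entire signal and the interfering common codeword, and feeds back a linear hash of that sum. The converse uses a new outer-bound that accounts for the two feedback links separately. We also find the exact capacity region under very strong interference and, in a range of weak interference, the sum-rate capacity of the symmetric channel up to a vanishing gap.

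## I. Introduction

Feedback leaves the capacity of a memoryless point-to-point channel unchanged [1], and it adds only a bounded number of bits on the Gaussian multiple-access channel [2]. The two-user Gaussian interference channel (IC) behaves differently. Its capacity region is known to within one bit per user without feedback [3] and to within two bits per user with unlimited feedback [4], and the two regions can be arbitrarily far apart.

Vahid, Suh and Avestimehr [5] studied the intermediate model, in which each feedback link has a finite rate. They found the capacity region of the linear deterministic IC. For the Gaussian IC with symmetric gains, they gave a 14.8-bit approximation of the sum-rate capacity, and they left the capacity region for general gains as an open problem. We address two questions: (1) can the whole Gaussian region be approximated as accurately with rate-limited feedback as with unlimited feedback? (2) when is a feedback bit worth a full bit of capacity in the presence of noise?

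The answer to the first question is yes. Our main result, Theorem 4, determines the capacity region to within 2 bits per user, with no assumption on the four gains or the two feedback rates. In particular, it determines the sum-rate capacity to within 4 bits.

Both sides of the approximation need a new argument. For achievability, we place the entire signal of one transmitter and the common codeword of the other in cosets of one linear code. Their sum can then be recovered without noise, and the feedback link carries no quantization overhead. For the converse, the Gaussian outer-bound of [5] turns out to be unboundedly loose for some parameters. We tighten it by giving a receiver a copy of the interference caused by its transmitter, resampled conditionally on the whole transmitted sequence.

For the second question, Theorem 5 gives regimes of very strong and of weak interference in which each feedback bit adds one bit to the sum-rate capacity. The statement is exact in the first regime and asymptotically exact in the second.

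**Related Work:** Ashraphijuo, Aggarwal and Wang [6] studied the symmetric rate of symmetric $K$-user channels with rate-limited feedback. They report that the scheme of [5] does not attain a constant gap when $1/2<\log\mathsf{INR}/\log\mathsf{SNR}<2/3$, and for two users they obtain a gap of 21.085 bits there. Our proofs do not rely on the Gaussian results of [5]. Constant-gap regions are known for intermittent feedback [7] and for noisy output feedback [8], [9]. In those models the receiver cannot choose what to send back, so their outer-bounds do not apply here.

From [5] we take the three-part version of Han–Kobayashi splitting [10] and the idea of feeding back a sum of codewords. As in [4], [5], we use block Markov encoding [11] with backward decoding. Linear hashing of a sum goes back to Körner and Marton [12]. Decoding a sum over a noisy channel is compute-and-forward [13]; see [14] for coset codes with non-uniform distributions. Our error analysis follows the random-binning method of [15]. The use of a noisy copy of the interference, both as an auxiliary variable and as a genie, comes from Telatar and Tse [16].

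Section II gives the model and Section III an example. Section IV proves a coding theorem for finite-field inputs, Section V contains the Gaussian results, and Section VI concludes.

## II. Problem Formulation and Network Model

Throughout, $\{k,j\}=\{1,2\}$, and logarithms are to base 2. At time $i$, receiver $k$ observes
$$Y_{k,i}=h_{kk}X_{k,i}+h_{jk}X_{j,i}+Z_{k,i}.$$
The gains are complex, the noises are independent $\mathcal{CN}(0,1)$, and $\frac1N\sum_{i=1}^N\mathbb E|X_{k,i}|^2\le1$. The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$.

Receiver $k$ has a noiseless link of rate $C_k\in[0,\infty]$ to transmitter $k$. Its feedback symbol $F_{k,i}$ is a function of $Y_k^{i-1}$, and $F_k^i$ takes at most $2^{iC_k}$ values. The value $C_k=\infty$ means unrestricted feedback. The input $X_{k,i}$ is a function of $(W_k,F_k^{i-1})$, and receiver $k$ estimates $W_k$ from $Y_k^N$. The capacity region $\mathcal C$ is the closure of the set of rate pairs for which both error probabilities can be driven to zero.

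We write
$$S_k=\mathsf{SNR}_k=|h_{kk}|^2,\qquad I_k=\mathsf{INR}_{kj}=|h_{kj}|^2,\qquad \bar p_k=\frac{S_k}{1+I_k}.$$
Thus $I_k$ measures the interference *caused* by user $k$.

Our schemes send the feedback about one block during the following block. By interleaving three independent chains of blocks, we may assume that it arrives before the next block of the same chain begins. We describe one chain only.

## III. Motivating Example

Consider the binary channel in which transmitter $k$ sends two vectors $a_k,b_k\in\mathbb F_2^N$ and receiver $k$ observes $(a_k,\,b_k+a_j)$. Let $C_1\le1$ and $C_2=0$. Split the rows of an invertible matrix into $\mathbf H$ and $\mathbf M$, where $\mathbf M$ has $NC_1$ rows.

Both transmitters fill $b_k$ with fresh bits. Transmitter 2 also sends a message $w$ by solving $\mathbf Ha_2=0$, $\mathbf Ma_2=w$. Receiver 1 feeds back $\mathbf M(b_1+a_2)$. Transmitter 1 subtracts $\mathbf Mb_1$, obtains $w$, and places it in $a_1$ in the next block. Receiver 1 then learns $a_2$, and hence $b_1$. Receiver 2 already knows $w$ and cancels it. The rate pair is $(1,1+C_1)$.

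We draw two observations from this example.

- Every feedback bit teaches transmitter 1 one bit of the other user's message. This requires only that receiver 1 know the sum $b_1+a_2$ exactly.
- Under noise, receiver 1 can still recover the sum if both summands lie in cosets of a common linear code. The code need not depend on the feedback rate, which enters only through $\mathbf M$.

## IV. Interference Channel with Finite-Field Inputs

In this section the channel is any memoryless IC whose input alphabets are subsets of a finite field $\mathbb F$. The outputs may be continuous. Fix independent pairs $(U_1,X_1)$ and $(U_2,X_2)$ with values in $\mathbb F^2$, and declare each receiver *active* or *silent*.

- If receiver $k$ is active, put $L_k=X_k+U_j$ and $K_k=C_k$, and choose a number $v_k>H(L_k|Y_k)$.
- If it is silent, put $L_k=0$ and $K_k=v_k=0$.

For $J\subseteq\{1,2\}$, let $U_J=(U_l)_{l\in J}$ and
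$$\Phi_k(J)=I(U_1,U_2,X_k;Y_k,L_k\mid U_J)-v_k .$$

**Theorem 1.** *The rates $R_k=r_k+n_k+c_k$ are in the capacity region if $r_k,n_k,c_k\ge0$ and, for $k=1,2$,*
$$c_j\le K_k,\tag{1a}$$
$$v_j+c_k+n_k<H(U_k),\qquad v_k+r_k<H(X_k|U_k),\tag{1b}$$
$$r_k+\sum_{l\notin J}n_l<\Phi_k(J)\quad\text{for all }J\ne\emptyset,\tag{1c}$$
$$r_k+n_1+n_2+c_1+c_2<\Phi_k(\emptyset).\tag{1d}$$
*An inequality in (1c) or (1d) whose left side is zero may be omitted.*

*Proof.* We use $B$ blocks of length $N$, with an independent random code in each. In every block, user $k$ has a private message $w_{kp}$, a non-cooperative common message $w_{kn}$ and a cooperative common message $w_{kc}$. They are vectors over $\mathbb F$, with rates $r_k,n_k,c_k$.

Let $m$ be the pair of cooperative messages of the preceding block. Feedback will make $m$ known to both transmitters. In the first block $m$ is fixed, and in the last block $w_{1c},w_{2c}$ are fixed. The resulting rate loss vanishes as $B\to\infty$.

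Fix a small $\epsilon>0$. For a pair $(D,G)$ with $D$ finite-valued, call $d^N$ *typical given* $g^N$ if $\prod_iP(d_i|g_i)\ge2^{-N(H(D|G)+\epsilon)}$. There are at most $2^{N(H(D|G)+\epsilon)}$ such sequences, and an i.i.d. pair satisfies the condition with probability tending to one.

**Codebook Generation:** A random matrix of rate $r$ has $\lfloor Nr/\log|\mathbb F|\rfloor$ rows and independent uniform entries. For $k=1,2$, draw the following matrices independently. Their rates are non-negative by (1b).

| Matrix | Columns | Rate |
|---|---|---|
| $\mathbf H_k$ | $N$ | $v_k$ |
| $\mathbf M_k$ | $N$ | $c_j$ |
| $\mathbf P_k$ | $N$ | $H(U_k)-v_j-c_k-n_k-\epsilon$ |
| $\mathbf Q_k$ | $N$ | $n_k$ |
| $\mathbf P'_k$ | $2N$ | $H(X_k\mid U_k)-v_k-r_k-\epsilon$ |
| $\mathbf Q'_k$ | $2N$ | $r_k$ |

Define
$$f_k(u)=(\mathbf H_ju,\mathbf M_ju,\mathbf P_ku,\mathbf Q_ku),\qquad g_k(u,x)=\big(\mathbf H_kx,\mathbf P'_k(u,x),\mathbf Q'_k(u,x)\big).$$
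These maps have rates $H(U_k)-\epsilon$ and $H(X_k|U_k)-\epsilon$. We call the elements of their codomains *addresses*.

For each address $a$, draw $u_k(a)$ from the i.i.d. law of $U_k^N$ conditioned on $f_k(U_k^N)=a$. For each $(a,b)$, draw $x_k(a,b)$ from the law of $X_k^N$ conditioned on $U_k^N=u_k(a)$ and $g_k(U_k^N,X_k^N)=b$. If a conditioning event has probability zero, the entry is left empty. Decoders ignore empty entries, and an attempt to transmit one counts as an error.

Next draw uniform vectors $\sigma_1,\sigma_2$, with $\sigma_k$ in the codomain of $\mathbf H_k$. For each possible $m$, independently draw a *key* $(\xi_k,\mu_k,\theta_k,\xi'_k,\theta'_k)_{k=1,2}$, uniformly subject to
$$\xi'_k+\xi_j=\sigma_k,\qquad k=1,2.$$
The lengths of its components are those required by (2) below.

**Encoding:** Using the key of $m$, transmitter $k$ forms
$$a_k=(\xi_k,\ \mu_k+w_{kc},\ \theta_k,\ w_{kn}),\qquad b_k=(\xi'_k,\ \theta'_k,\ w_{kp}).\tag{2}$$
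It sets $u_k=u_k(a_k)$ and sends $x_k=x_k(a_k,b_k)$. Whatever the messages are, $\mathbf H_k(x_k+u_j)=\sigma_k$.

**Feedback Strategy:** An active receiver $k$ estimates $L_k^N$ by the unique sequence $\ell_k$ that is typical given $y_k^N$ and satisfies $\mathbf H_k\ell_k=\sigma_k$. It feeds back $\mathbf M_k\ell_k$, which (1a) allows. If $\ell_k=x_k+u_j$, transmitter $k$ obtains
$$\mathbf M_k\ell_k-\mathbf M_kx_k-\mu_j=w_{jc}.$$
A silent receiver sets $\ell_k=0$. In that case $c_j=0$, and there is nothing to feed back.

**Decoding:** The receivers work backward, so the current $w_{1c},w_{2c}$ are known from the following block. Call $(u'_1,u'_2,x'_1)$ a *candidate* if it is typical given $(y_1^N,\ell_1,u'_J)$ for every $J$. Receiver 1 searches for $(m',w'_{1n},w'_{1p},w'_{2n})$ whose codewords form a candidate, and outputs the first three components. Receiver 2 acts symmetrically.

**Analysis of Probability of Error:** By considering the first error, it suffices to analyze one block in which the transmitters know $m$ and the receivers know $w_{1c},w_{2c}$. Fix these values. The addresses $(a_1,b_1,a_2,b_2)$ are then jointly uniform and independent of the matrices and codewords.

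We compare this with an *ideal experiment*. There, $(u_k,x_k)$ is drawn i.i.d., independently of the matrices, and the addresses are computed by $f_k$ and $g_k$. The key of $m$, the vectors $\sigma_k$ and the remaining messages are read off from (2). The other keys and the channel outputs are generated as before.

We use the leftover hash lemma [17] in its standard i.i.d. form. Let $(D^N,G^N)$ be i.i.d. and finite-valued. Let $f$ be an independent random map into a set of size $M\le2^{N(H(D|G)-\epsilon)}$, with $\Pr[f(d,g)=f(d',g)]\le1/M$ for all $g$ and $d\neq d'$. Then $f(D^N,G^N)$ is uniform and independent of $(f,G^N)$, up to $o(1)$ in total variation.

Apply this to $f_k$, with $G$ constant, and to $g_k$, with $G=U_k$. Given the matrices, the two users' variables are independent in both experiments. The actual experiment is obtained from the ideal one by replacing the law of $a_k$, and the law of $b_k$ given $u_k$, by uniform laws. The two experiments therefore differ by $o(1)$ in total variation, and we may bound the events below in the ideal one.

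The true sequences are typical with probability tending to one. There remain three kinds of error at receiver 1.

*1) A wrong sum.* If the receiver is active, a wrong typical sequence has syndrome $\sigma_1$ with probability $2^{-N(v_1-o(1))}$. The union bound tends to zero because $v_1>H(L_1|Y_1)$. Below we take $\ell_1$ to be correct.

For the other two kinds, a candidate must have prescribed values of
$$(\mathbf H_2,\mathbf M_2,\mathbf P_1)u'_1,\qquad(\mathbf H_1,\mathbf M_1,\mathbf P_2)u'_2,\qquad\mathbf P'_1(u'_1,x'_1).\tag{3}$$
These three maps are independent. Their rates are
$$H(U_1)-n_1-\epsilon,\qquad H(U_2)-n_2-\epsilon,\qquad H(X_1|U_1)-v_1-r_1-\epsilon.$$
We take union bounds over all candidates, whether or not they are codewords.

*2) $m'\ne m$.* The values prescribed by the key of $m'$ are uniform and independent of the matrices and the true sequences. Indeed, the constraints on that key serve only to determine $\xi'_1,\xi'_2$, which do not occur in (3). There are at most $2^{N(c_1+c_2)}$ keys and $2^{N(H(U_1,U_2,X_1|Y_1,L_1)+\epsilon)}$ candidates. The probability is therefore at most
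$$2^{N(r_1+n_1+n_2+c_1+c_2-\Phi_1(\emptyset)+4\epsilon+o(1))}.$$

*3) $m'=m$, but $(w'_{1n},w'_{1p})$ is wrong.* These messages are functions of the codewords, so $(u'_1,x'_1)\ne(u_1,x_1)$. Let $J=\{l:u'_l=u_l\}$. There are at most $2^{N(H(U_1,U_2,X_1|Y_1,L_1,U_J)+\epsilon)}$ such candidates. Each must collide with the true sequences under the third map in (3), and under the $l$th map for every $l\notin J$. Since
$$H(X_1|U_1)+\sum_{l\notin J}H(U_l)=H(U_1,U_2,X_1|U_J),$$
the probability is at most
$$2^{N(r_1+\sum_{l\notin J}n_l-\Phi_1(J)+4\epsilon+o(1))}.$$

For small $\epsilon$, these bounds vanish by (1c) and (1d). If the rate sum in one of the exponents is zero, the decoder has no wrong index of that kind to choose, so that bound is not needed. Averaging over the random code completes the proof. ∎

**Remark 1 (Connection to [5]).** The Gaussian scheme of [5] aligns two power layers whose sizes depend on the feedback rate, and decodes the other layers successively. Here the whole input is aligned and all messages are decoded jointly, so losses do not accumulate over layers.

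## V. Gaussian Interference Channel

### A. Outer-bound

**Theorem 2.** *Let $\overline{\mathcal C}$ be the set of non-negative $(R_1,R_2)$ for which there exist $\rho\in[0,1]$ and $s_1,s_2$ such that, for $k=1,2$,*
$$0\le s_k\le\log\big(1+(1-\rho^2)I_k\big),\tag{4a}$$
$$R_k\le\log(1+\bar p_k)+s_k,\tag{4b}$$
$$R_k\le\log(1+S_k)+C_j,\tag{4c}$$
$$R_k\le\log\big(1+S_k+I_j+2\rho\sqrt{S_kI_j}\big)-s_j,\tag{4d}$$
$$R_k\le2\log\big(\sqrt{\bar p_k}+\sqrt{1+I_j}\big)+s_k-s_j+C_k.\tag{4e}$$
*Then $\mathcal C\subseteq\overline{\mathcal C}$.*

*Proof.* The bounds (4a)–(4d) follow the arguments of [4], [5] and are proved in Appendix A. Here we prove the new bound (4e), for $k=1$ and $C_1<\infty$.

Given a code of length $N$, put $V_{k,i}=h_{kj}X_{k,i}+Z_{j,i}$ and
$$s_k=\frac1Nh(V_k^N|W_j)-\log\pi e,\qquad\rho=\Big|\frac1N\sum_i\mathbb E[X_{1,i}X_{2,i}^*]\Big|.$$
By (4a) these parameters are bounded, so they converge along a subsequence of codes. It is thus enough to prove each rate bound up to a term $\epsilon_N\to0$.

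By induction on $i$, the sequences $Y_k^i$ and $V_j^i$ determine each other given $W_k$, and either then determines $X_k^{i+1}$. The chain rule gives $h(Y_1^N|W_1)=h(V_2^N|W_1)$. By Fano's inequality,
$$R_1-\epsilon_N\le\frac1Nh(Y_1^N)-\log\pi e-s_2.\tag{5}$$
For $\lambda=h_{11}h_{12}^*/(1+I_1)$, we also have
$$\frac1N\sum_i\mathbb E|h_{11}X_{1,i}-\lambda V_{1,i}|^2\le\frac{S_1}{(1+I_1)^2}+\frac{S_1I_1}{(1+I_1)^2}=\bar p_1.\tag{6}$$

**Claim 1.** $I(X_1^N;V_1^N)\le N(s_1+C_1)$.

To see this, write
$$\begin{aligned}
I(X_1^N;V_1^N)&=h(V_1^N)-h(Z_2^N|X_1^N)\\
&=Ns_1+I(W_2;V_1^N)+I(Z_2^N;X_1^N)\\
&\overset{(a)}\le Ns_1+I(W_2;W_1,F_1^N,Z_2^N)+I(Z_2^N;W_1,F_1^N)\\
&\overset{(b)}=Ns_1+I(W_2;F_1^N|W_1,Z_2^N)+I(Z_2^N;F_1^N|W_1)\\
&=Ns_1+I(W_2,Z_2^N;F_1^N|W_1)\\
&\le N(s_1+C_1).
\end{aligned}$$
Step (a) holds because $X_1^N$ is a function of $(W_1,F_1^N)$. Step (b) holds because $W_1,W_2,Z_2^N$ are independent. This proves the claim.

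Now draw $\tilde V^N$ from the conditional law of $V_1^N$ given the whole sequence $X_1^N$, conditionally independently of everything else. Because of feedback, this law need not be memoryless. The pair $(X_1^N,\tilde V^N)$ has the law of $(X_1^N,V_1^N)$, and $Y_1^N-X_1^N-\tilde V^N$ is a Markov chain. By Claim 1,
$$h(Y_1^N)=I(Y_1^N;\tilde V^N)+h(Y_1^N|\tilde V^N)\le N(s_1+C_1)+\sum_ih(Y_{1,i}-\lambda\tilde V_i).$$

We have $Y_{1,i}-\lambda\tilde V_i=(h_{11}X_{1,i}-\lambda\tilde V_i)+V_{2,i}$. The first summand has average power at most $\bar p_1$ by (6), and the second has average power at most $1+I_2$. Minkowski's inequality and the Gaussian maximum-entropy bound give
$$\frac1N\sum_ih(Y_{1,i}-\lambda\tilde V_i)\le\log\pi e+2\log\big(\sqrt{\bar p_1}+\sqrt{1+I_2}\big).$$
Substituting in (5) proves (4e). ∎

**Remark 2 (Why a new outer-bound is needed).** Adding (4e) for user 1 to (4b) and (4d) for user 2 gives a bound on $R_1+2R_2$ that contains $C_1$ but not $C_2$. The corresponding Gaussian bound in [5, Theorem 4] contains $C_1+C_2$. Take $I_k=I$, $S_k=I^2$, $C_1=0$ and $C_2=\infty$. The outer region of [5] then comes within a constant of $(\log I,2\log I)$, whereas Theorem 2 gives $R_1+2R_2\le4\log I+O(1)$.

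### B. Achievability Strategy

For each user choose $q_k\in(0,\infty]$, with $q_k=\infty$ whenever $I_k\le1$. This parameter sets the private power. For finite $q_k$, put
$$p_k=\frac{q_kS_k}{q_k+I_k},\qquad\nu_k=1+q_k,\qquad E_k=\log\frac{q_k+I_k}{1+q_k}.$$
For $q_k=\infty$ the whole signal is private, and we put $p_k=S_k$, $\nu_k=1+I_k$ and $E_k=0$.

Receiver $k$ may always be silent. It may be active if $q_j<\infty$ and $p_k>\nu_j$. As before, $K_k=C_k$ for an active receiver and $K_k=0$ for a silent one. Let
$$\psi_k(z)=\begin{cases}\log(z/\nu_j)&\text{if receiver $k$ is active},\\ \log(1+z/\nu_j)&\text{if it is silent}.\end{cases}$$

**Theorem 3.** *For any such choices, a non-negative pair $(R_1,R_2)$ lies in $\mathcal C$ if there exist $t_k\in[0,E_k]$ such that, for $k=1,2$,*
$$R_k\le\psi_k(p_k)+t_k,\tag{7a}$$
$$R_k\le\psi_k(S_k)+K_j,\tag{7b}$$
$$R_k\le\log\Big(1+\frac{S_k}{1+I_j}\Big)+E_j-t_j,\tag{7c}$$
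$$R_k\le\log\Big(1+\frac{p_k}{1+I_j}\Big)+E_j-t_j+t_k+K_k.\tag{7d}$$

Appendix B derives this from Theorem 1. When neither direct link is much stronger than its transmitter's cross link, we instead relay over the cross links, as in the strong-interference schemes of [4], [5].

**Lemma 1.** *A non-negative pair $(R_1,R_2)$ lies in $\mathcal C$ if, for $k=1,2$,*
$$R_k\le\min\{\log(1+S_k)+C_j,\ \log(1+I_k)\},\qquad R_1+R_2\le\log(1+S_k+I_j).$$

*Proof.* In block $b$, user $k$ has a message $w_k(b)$. Designate a part $w_{kc}(b)$ of it, of rate $c_k=(R_k-\log(1+S_k))^+\le C_j$. Transmitter $k$ uses an i.i.d. Gaussian codebook indexed by $(w_k(b),w_{jc}(b-1))$. Scale all rates by a factor just below one. We show by induction that, at the end of block $b$, receiver $k$ decodes $w_j(b)$ and so can feed back $w_{jc}(b)$.

If $c_k=0$, the only indices unknown to receiver $k$ are $w_k(b)$ and $w_j(b)$. Their rates lie in its multiple-access region, so it decodes both.

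If $c_k>0$, the codebook of transmitter $j$ has rate
$$R_j+c_k=R_1+R_2-\log(1+S_k)\le\log\Big(1+\frac{I_j}{1+S_k}\Big).$$
Receiver $k$ therefore decodes $(w_j(b),w_{kc}(b-1))$ by treating $X_k$ as noise. It then returns to block $b-1$, cancels $X_j$, and decodes the rest of $w_k(b-1)$, which has rate $\log(1+S_k)$.

One final block without new messages completes the transmission. ∎

### C. Gap to Capacity

**Theorem 4.** *For all channel gains and all $C_1,C_2\in[0,\infty]$,*
$$(R_1,R_2)\in\overline{\mathcal C}\quad\Longrightarrow\quad\big((R_1-2)^+,(R_2-2)^+\big)\in\mathcal C.$$

The proof, in Appendix C, needs only $q_k\in\{1,2,\infty\}$.

**Corollary 1.** *For all channel gains and feedback rates, the sum-rate capacity is within 4 bits of the maximum of $R_1+R_2$ over $\overline{\mathcal C}$. The symmetric capacity $\max\{R:(R,R)\in\mathcal C\}$ is within 2 bits of $\max\{R:(R,R)\in\overline{\mathcal C}\}$.*

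In the following two regimes the gap disappears. The proof is in Appendix D.

**Theorem 5.**

*(a) If $1+S_k+I_j\ge2^{C_1+C_2}(1+S_1)(1+S_2)$ for $k=1,2$, then*
$$\mathcal C=\{(R_1,R_2):0\le R_k\le\log(1+S_k)+C_j,\ k=1,2\}.$$

*(b) Fix $\alpha\in(0,\frac12)\cup(\frac12,\frac23)$ and $\delta>0$. Let $S_k=S$ and $I_k=S^\alpha$, and suppose that $C_1+C_2\le(\min\{\alpha,2-3\alpha\}-\delta)\log S$. As $S\to\infty$, the sum-rate capacity is*
$$2\max\{\alpha,1-\alpha\}\log S+C_1+C_2+o(1).$$

For $C_1=C_2=0$, part (a) is Carleial's very strong interference result [18], and part (b) is the asymptotic tightness result of [3].

## VI. Concluding Remarks

We have determined the capacity region of the Gaussian IC with rate-limited feedback to within 2 bits per user, which settles the constant-gap problem posed in [5]. The constant that [4] obtained for unlimited feedback thus holds for every pair of feedback rates.

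We have not reached the one-bit accuracy known without feedback [3], and we do not claim that 2 is optimal. In our analysis, one bit is lost by treating private signals as noise. Up to one more is lost through the cross terms in (4d) and (4e), or through the limit $t_k\le E_k$ on the common rate. Whether a one-bit approximation holds for all feedback rates remains open.

## Appendix A. Proof of (4a)–(4d)

By symmetry, take $k=1$.

**Proof of (4a).** The noise $Z_{2,i}$ is independent of $(X_{1,i},V_1^{i-1},W_2)$. Hence $h(V_{1,i}|V_1^{i-1},W_2)\ge\log\pi e$, and $s_1\ge0$.

Let $\gamma=\frac1N\sum_i\mathbb E[X_{1,i}X_{2,i}^*]$, so that $|\gamma|=\rho$. Since $(V_1^{i-1},W_2)$ determines $X_{2,i}$,
$$h(V_{1,i}|V_1^{i-1},W_2)\le h\big(h_{12}(X_{1,i}-\gamma X_{2,i})+Z_{2,i}\big).$$
The average power of $X_{1,i}-\gamma X_{2,i}$ is at most $1-2\rho^2+\rho^2=1-\rho^2$. This gives the upper bound.

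**Proof of (4b).** Given both messages and the past of $(Y_1,V_1)$, both current inputs are known. Thus $h(Y_1^N,V_1^N|W_1,W_2)=2N\log\pi e$, and
$$\begin{aligned}N(R_1-\epsilon_N)&\le I(W_1;Y_1^N,V_1^N|W_2)\\&=Ns_1+h(Y_1^N|V_1^N,W_2)-N\log\pi e\\&\le Ns_1+\sum_ih(h_{11}X_{1,i}-\lambda V_{1,i}+Z_{1,i})-N\log\pi e.\end{aligned}$$
The last step uses the fact that $(V_1^N,W_2)$ determines $X_2^N$. Now apply (6), noting that $Z_{1,i}$ is independent of $(X_{1,i},V_{1,i})$.

**Proof of (4c).** Since $(W_2,F_2^{i-1})$ determines $X_{2,i}$, the chain rule gives
$$\begin{aligned}N(R_1-\epsilon_N)&\le I(W_1;Y_1^N,F_2^N|W_2)\\&\le\sum_i\big[h(Y_{1,i}|X_{2,i})-h(Z_{1,i})+H(F_{2,i}|F_2^{i-1})\big]\\&\le N\log(1+S_1)+NC_2.\end{aligned}$$

**Proof of (4d).** The average power of $Y_{1,i}$ is at most $1+S_1+I_2+2\rho\sqrt{S_1I_2}$. Apply (5). ∎

## Appendix B. Proof of Theorem 3

**Auxiliary variables.** Let $X_1,X_2$ be independent $\mathcal{CN}(0,1)$. If $q_k<\infty$, let $U_k=h_{kj}X_k+\tilde Z_k$, where $\tilde Z_k\sim\mathcal{CN}(0,q_k)$ is independent. If $q_k=\infty$, let $U_k$ be an independent $\mathcal{CN}(0,1)$ variable. For an active receiver, put $T_k=h_{kk}X_k$ and $L_k=T_k+U_j$. For a silent one, put $T_k=X_k$.

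Then $\operatorname{Var}(h_{kk}X_k|U_k)=p_k$. Moreover, $\omega_j:=\operatorname{Var}(Y_k|X_k,U_j)$ satisfies
$$\omega_j=1+\frac{q_jI_j}{q_j+I_j}\le\nu_j,\qquad\omega_j2^{E_j}=I_j+\frac{q_j}{1+q_j}\le1+I_j.\tag{8}$$
For $q_j=\infty$, the fractions are read as limits.

**Discretization.** A general treatment is given in [19], but a direct argument suffices here. Restrict $(U_1,T_1,U_2,T_2)$ to the points of $(\Delta\mathbb Z[\mathrm i])^4$ whose real coordinates are at most $1/\Delta$ in absolute value. Give these points probabilities proportional to the Gaussian density. The two users remain independent.

For a prime $P>4/\Delta^2$, identify $(\mathbb Z/P\mathbb Z)^2$ with the additive group of $\mathbb F_{P^2}$. Dividing by $\Delta$ and reducing modulo $P$ is additive, and it is injective on the values of $T_k$, $U_j$ and $T_k+U_j$. Theorem 1 therefore applies, with $T_k$ labeling the input.

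Every entropy needed is that of a marginal of $(U_1,T_1,U_2,T_2,Y_k)$, possibly after the grid-preserving substitution $T_k\mapsto T_k+U_j$. Suppose such a marginal has $d$ discrete complex coordinates, and divide its mass-density by $\Delta^{2d}$. The result is a Riemann sum for the corresponding non-degenerate Gaussian density. Extended as a step function, it converges pointwise and is bounded by $\kappa e^{-|z|^2/\kappa}$, with $\kappa$ independent of small $\Delta$. By dominated convergence, the entropy plus $2d\log\Delta$ converges to the Gaussian differential entropy. Second moments converge as well.

For an active receiver, choose $v_k=\log(\pi e\nu_j)-2\log\Delta$. In the Gaussian limit, $L_k-Y_k=\tilde Z_j-Z_k$ has variance $\nu_j$ and is correlated with $Y_k$. Hence $h(L_k|Y_k)<\log(\pi e\nu_j)$, and $v_k>H(L_k|Y_k)$ for small $\Delta$. The two conditions in (1b) that involve $v_k$ become, in the limit,
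$$c_j+n_j<E_j,\qquad r_k<\log(p_k/\nu_j).\tag{9}$$
Both right sides are positive. For a silent receiver, these two conditions of (1b) hold for small $\Delta$, since the discrete entropies diverge.

**Evaluation.** Let $z=p_k$ if $k\in J$, and $z=S_k$ otherwise. The limits of $\Phi_k(J)$ are as follows.

| | $j\in J$ | $j\notin J$ |
|---|---|---|
| silent | $\log(1+z/\omega_j)$ | $\log\big((1+z+I_j)/\omega_j\big)$ |
| active | $\log(z/\nu_j)$ | $\log\big((z+I_j+q_j/\nu_j)/\omega_j\big)$ |

The silent row is immediate. In the active row, the limit is
$$h(L_k,Y_k|U_J)-\log(\pi e\omega_j)-\log(\pi e\nu_j).$$
The conditional covariance of $(L_k,Y_k)$ has determinant $z\omega_j$ if $j\in J$, and $(z+I_j)\nu_j+q_j$ otherwise. By (8), the limits in both rows satisfy
$$\Phi_k(J)\ge\psi_k(z)\ \text{ if }j\in J,\qquad\Phi_k(J)\ge E_j+\log\Big(1+\frac z{1+I_j}\Big)\ \text{ if }j\notin J.\tag{10}$$

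**Rate splitting.** Replacing each $t_k$ by $\min\{t_k,R_k\}$ preserves (7), because $\psi_k(p_k)\ge0$ and $t_j\le E_j$. We may thus set
$$r_k=R_k-t_k,\qquad c_k=\min\{t_k,K_j\},\qquad n_k=t_k-c_k.$$
Then (1a) holds, and so does the non-strict form of (9). By (10), the non-strict forms of (1c) and (1d) follow as below.

- For $J=\{1,2\}$, use (7a).
- For $J=\{j\}$, we have $r_k+n_k=\max\{r_k,R_k-K_j\}$. Use (7a), (7b) and $p_k\le S_k$.
- For $J=\{k\}$, we have $r_k+n_j=\max\{r_k,r_k+t_j-K_k\}$. The first term is at most $\Phi_k(\{1,2\})$, which is at most $\Phi_k(\{k\})$ by the chain rule. For the second, use (7d).
- For $J=\emptyset$, the left side of (1d) is $R_k+t_j$. Use (7c).

Multiply all split rates by a factor just below one. Every required inequality in (9), (1c) and (1d) is then strict. It stays strict when the input variances are reduced slightly and $\Delta$ is small.

With the reduced variances, a codeword has energy above $N$ with vanishing probability in the ideal experiment of Theorem 1, and hence also in the actual one. Sending zero in that event enforces the power constraint. ∎

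## Appendix C. Gap Analysis of Theorem 4

Let $(R_1,R_2)$ satisfy (4) with parameters $\rho,s_1,s_2$, and put $R'_k=(R_k-2)^+$. From (4d) and (4e),
$$R_k\le1+\log(1+S_k+I_j)-s_j,\tag{11}$$
$$R_k\le1+\log(1+\bar p_k+I_j)+s_k-s_j+C_k.\tag{12}$$
Call user $k$ *saturated* if $2^{s_k}\ge(1+I_k)/2$. An unsaturated user has $I_k>1$, since $s_k\ge0$.

**Case (a): $\bar p_1,\bar p_2\le3$.** By (4a) and (4b), $R'_k\le s_k\le\log(1+I_k)$. If $R'_k>0$, then (11) gives
$$R'_k+R'_j\le R_k-2+s_j\le\log(1+S_k+I_j).$$
If $R'_k=0$, the same bound follows from $R'_j\le\log(1+I_j)$. Together with (4c), these are the hypotheses of Lemma 1.

**Case (b): both users are saturated.** By (11), $R_k\le2+\log(1+S_k/(1+I_j))$. Treating interference as noise achieves $(R'_1,R'_2)$.

**Case (c): all remaining parameters.** Now $\max_k\bar p_k>3$, and at most one user is saturated. We apply Theorem 3 with the following choices.

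| User $k$ | $q_k$ | $t_k$ | $\nu_k$ | $p_k$ |
|---|---|---|---|---|
| unsaturated | $1$ | $s_k$ | $2$ | $\bar p_k$ |
| saturated, $I_k>3$ | $2$ | $E_k=\log\frac{2+I_k}3$ | $3$ | $\frac{2S_k}{2+I_k}$ |
| saturated, $I_k\le3$ | $\infty$ | $E_k=0$ | $1+I_k\le4$ | $S_k$ |

Receiver $k$ is active exactly when $\bar p_k>3$ and $q_j<\infty$. This is allowed, since then $p_k\ge\bar p_k>3\ge\nu_j$. In every row, $0\le t_k\le E_k$.

We will use three facts. First,
$$E_j-t_j\ge\log(1+I_j)-s_j-1.\tag{13}$$
This is an equality for an unsaturated user, and it is the definition of saturation otherwise. Second,
$$\psi_k(z)\ge\log(1+z)-2\qquad\text{for }z\ge\bar p_k.\tag{14}$$
For a silent receiver, use $\nu_j\le4$. For an active one, use $\nu_j\le3$ and $z/3\ge(1+z)/4$ for $z\ge3$. Third, (4a) and (4b) give
$$2^{R_k}\le1+S_k+I_k,\qquad\text{where }1+S_k+I_k\le\tfrac43S_k\ \text{ if }\bar p_k>3.\tag{15}$$
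For an unsaturated user, this bound on $2^{R_k}$ can be halved.

All right sides in (7) are non-negative. It therefore suffices to show that each is at least $R_k-2$.

*Bound (7a).* If user $k$ is unsaturated, use (14) and (4b). If it is saturated, then $\nu_j=2$, and $2^{\psi_k(p_k)+t_k}$ takes the following values.

| | $q_k=2$ | $q_k=\infty$ |
|---|---|---|
| active | $S_k/3$ | $S_k/2$ |
| silent | $(2+I_k+S_k)/3$ | $1+S_k/2$ |

Each entry is at least $(1+S_k+I_k)/4$. Here we use $\bar p_k>3$ in the active row and $I_k\le3$ in the last entry. Now apply (15).

*Bound (7b).* If receiver $j$ is active, use (14) and (4c). If $q_k=\infty$, then (7b) is the same as (7a). Otherwise $\bar p_j\le3$, and so $\bar p_k>3$. There are two possibilities, both settled by (15).

- If $\nu_j\le3$, then $2^{\psi_k(S_k)}\ge S_k/3$, while $2^{R_k}\le\frac43S_k$.
- If $\nu_j>3$, then user $j$ is saturated and user $k$ is not. Thus $2^{\psi_k(S_k)}\ge S_k/4$, while $2^{R_k}\le\frac23S_k$.

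*Bound (7c).* By (13), the right side is at least $\log(1+S_k+I_j)-s_j-1$. Apply (11).

*Bound (7d).* By (13), the right side is at least
$$\log(1+I_j+p_k)+t_k-s_j-1+K_k.\tag{16}$$

Suppose first that user $k$ is unsaturated. If its receiver is active, compare (16) with (12). If its receiver is silent, then $\bar p_k\le3$ or $I_j\le3$. In either case, $1+\bar p_k/(1+I_j)\ge(1+\bar p_k)/4$. Since $t_j\le E_j$, the right side of (7d) is at least $\log(1+\bar p_k)-2+s_k$, and (4b) applies.

Suppose next that user $k$ is saturated. By (16) and (4d), it is enough to prove
$$2^{t_k+1}(1+I_j+p_k)\ge1+S_k+I_j+2\rho\sqrt{S_kI_j}.\tag{17}$$
If $q_k=\infty$, the left side is $2(1+I_j+S_k)$, and (17) is clear. If $q_k=2$, then $2^{t_k}>5/3$ and $2^{t_k}p_k=2S_k/3$. Hence
$$2^{t_k+1}(1+I_j+p_k)-(1+S_k+I_j)\ge\tfrac13S_k+\tfrac73I_j\ge2\sqrt{\tfrac79}\sqrt{S_kI_j}.$$
Saturation and (4a) give $(1+I_k)/2\le1+(1-\rho^2)I_k$. Since $I_k>3$, it follows that
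$$\rho^2\le\frac{1+I_k}{2I_k}<\frac23<\frac79.$$
This proves (17) and completes the proof. ∎

## Appendix D. Proof of Theorem 5

**Part (a).** The converse is (4c). By hypothesis, the corner $R_k=\log(1+S_k)+C_j$ satisfies the sum-rate conditions of Lemma 1. It also satisfies the individual conditions, because
$$1+I_j\ge\frac{1+S_k+I_j}{1+S_k}\ge2^{C_k}(1+S_j).$$

**Part (b).** Write $\beta=\max\{\alpha,1-\alpha\}$. Since $\alpha\ne\frac12$,
$$2\log\big(\sqrt{\bar p_k}+\sqrt{1+S^\alpha}\big)=\beta\log S+o(1).$$
Adding (4e) for the two users proves the converse.

For achievability, use Theorem 3 with both receivers active and $q_1=q_2=q$. Take $q=\log S$ if $\alpha<\frac12$, and $q=1/\log S$ if $\alpha>\frac12$. Dropping user indices, put
$$A=\log\frac p\nu,\qquad D=E+\log\Big(1+\frac p{1+S^\alpha}\Big),\qquad G=E+\log\Big(1+\frac S{1+S^\alpha}\Big).$$

Here $p=(1+o(1))qS^{1-\alpha}$ and $E=\log(S^\alpha/(1+q))+o(1)$. Thus $A$, $E$ and $G$, divided by $\log S$, tend to $1-\alpha$, $\alpha$ and $1$. In particular, $p>\nu$ for large $S$. In both ranges of $\alpha$, the choice of $q$ gives the sharper estimate
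$$D=\beta\log S+o(1).$$
Also $D\ge A$ for large $S$. For $\alpha<\frac12$ this follows from $q\ge1$, and for $\alpha>\frac12$ we have $D-A\to\infty$.

Choose $R_k=D+C_j$ and $t_k=D-A+C_j\ge0$. Then (7a) and (7d) hold with equality, and (7b) holds for large $S$ because $\beta<1$. Condition (7c) and the condition $t_k\le E$ read
$$C_1+C_2\le A+G-2D,\qquad C_j\le A+E-D.$$
After division by $\log S$, the right sides tend to $\min\{\alpha,2-3\alpha\}$ and $\min\{\alpha,1-\alpha\}$, respectively. The second limit is at least the first, so both conditions hold for large $S$. The resulting sum-rate is $2\beta\log S+C_1+C_2+o(1)$. ∎
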